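\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On universal finite subsets of $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $1\le p\le\infty$ that is not an even integer, we determine exactly which finite metric spaces embed isometrically into all Banach spaces uniformly containing the spaces $\ell_p^n$. For finite $p$ they are the finite subsets of one explicit renorming of $\ell_p$. In particular, they include all finite subsets of $\ell_2$.
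\end{abstract}

\maketitle

\section{Introduction}

Call a finite metric space \emph{$p$-universal} if it embeds isometrically into every Banach space that uniformly contains the spaces $\ell_p^n$, $n\in\N$. This paper is concerned with the following problem.

\begin{quest}\label{quest:main}
Given $1\le p\le\infty$, which finite metric spaces are $p$-universal?
\end{quest}

A $p$-universal space must be isometric to a subset of $\ell_p$. By Krivine's theorem there would be no further restriction if distortion $1+\epsilon$ were allowed. This led Ostrovskii to ask whether every finite subset of $\ell_p$, $1<p<\infty$, embeds isometrically into every space isomorphic to $\ell_p$ (see \cite{kilp,ko}).

Shkarin \cite{shkarin} proved that finite affinely independent subsets of $\ell_2$ are $2$-universal. Kilbane \cite[Theorem 4.3]{kil2} proved that a finite metric space is $\infty$-universal if it is \emph{concave}, meaning that the triangle inequality is strict for any three distinct points. For the other exponents the best positive result is also due to Kilbane:

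\begin{thm}[Theorem 1.3 of \cite{kilp}]\label{thm:kilbane}
Let $1<p<\infty$ and $n\in\N$. Outside a nowhere dense Haar null set, every $n$-tuple in $\ell_p$ is $p$-universal.
\end{thm}

Soon afterwards Kilbane and Ostrovskii showed that exceptions do occur:

\begin{thm}[\cite{ko}]\label{thm:ko}
Let $1<p<\infty$, $p\ne2$. Some five-point subset of $\ell_p$ fails to embed isometrically into some Banach space isomorphic to $\ell_p$.
\end{thm}

These results do not identify the exceptional set. For $p=1$ and $p=\infty$, Question \ref{quest:main} is posed as the last open problem of \cite{kilp}.

We answer Question \ref{quest:main} whenever $p$ is not an even integer. Two definitions are needed. For $1\le p<\infty$, let $X_p$ be the space $\ell_p$ with the equivalent norm
\[
\|x\|_{X_p}=\big(\|x\|_p^p+|x|^p\big)^{1/p},\qquad\text{where}\quad |x|=\Big(\sum_{k=1}^\infty 4^{-k}x(k)^2\Big)^{1/2}.
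\]
Next, let $M$ be a finite subset of a normed space. List the vectors $(x-y)/\|x-y\|$, for distinct $x,y\in M$, without repetition as $\pm v_1,\dots,\pm v_m$. We call $v_1,\dots,v_m$ the \emph{directions} of $M$. We say that $M$ has \emph{Property $S_p$} if, for every non-zero $a\in\R^m$,
\begin{equation}\label{eq:S}
\sum_{j=1}^m a_j|f(v_j)|^p\ge0\ \text{ for all linear functionals }f\quad\Longrightarrow\quad\sum_{j=1}^m a_j>0 .
\end{equation}
If $M\subset\ell_p$, then summing over the coordinate functionals always gives $\sum a_j\ge0$, so the property only excludes cases of equality. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $1\le p<\infty$ is not an even integer. For a finite metric space $M$ the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is $p$-universal;
\item[(ii)] $M$ embeds isometrically into every Banach space isomorphic to $\ell_p$;
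\item[(iii)] $M$ embeds isometrically into $X_p$;
\item[(iv)] $M$ is isometric to a subset of $\ell_p$ with Property $S_p$.
\end{enumerate}
The implication {\rm(iv)}$\Rightarrow${\rm(i)} holds for even $p$ as well.
\end{thm}

In several cases the answer can be stated without either definition. Parts (a) and (b) below settle the problem from \cite{kilp} mentioned above.

\begin{thm}\label{thm:explicit}
Let $(M,d)$ be a metric space with $n$ points.
\begin{enumerate}
\item[(a)] Let $1\le p<2$. Then $M$ is $p$-universal if and only if it embeds isometrically into $\ell_q$ for some $q\in(p,2]$.
\item[(b)] $M$ is $\infty$-universal if and only if it embeds isometrically into some strictly convex space, and this happens if and only if it embeds isometrically into $\ell_q$ for some $q\in(1,\infty)$.
\item[(c)] Let $M$ be concave and $1\le p<\infty$. If $p$ is an even integer, assume that $n\le p+1$. Then $M$ is $p$-universal if and only if $(M,\rho)$ embeds isometrically into $\ell_p$ for every metric $\rho$ sufficiently close to $d$.
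\end{enumerate}
\end{thm}

Ostrovskii also asked whether every infinite-dimensional Banach space $X$ contains all finite subsets of $\ell_2$ isometrically. This was known when $X$ contains the spaces $\ell_p^n$ \emph{isometrically} for some $p$ \cite[Theorem 4.5]{kil2}. We obtain it under an isomorphic hypothesis. Write $p_X$ for the supremum of the types of $X$, and $q_X$ for the infimum of its cotypes.

\begin{cor}\label{cor:dvor}
Suppose that $X$ uniformly contains the spaces $\ell_p^n$ for some $p\in[1,\infty]$ that is not an even integer. Then every finite subset of $\ell_2$ embeds isometrically into $X$. This applies to every infinite-dimensional Banach space $X$, except possibly when $p_X=2$ and $q_X$ is an even integer.
\end{cor}

Our criterion also gives a short proof of Theorem \ref{thm:kilbane} in its full range, and extends it to $p=1$, where the method of \cite{kilp} does not apply.

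\begin{thm}\label{thm:generic}
Let $1\le p<\infty$ and $n\ge2$. Outside a closed, nowhere dense, Haar null set, every $n$-tuple in $\ell_p$ is $p$-universal.
\end{thm}

The paper is arranged as follows. Section \ref{sec:def} collects the classical facts that we use. In Section \ref{sec:vectors} we prove a form of Krivine's theorem that is exact on finitely many prescribed vectors. Like \cite{brass,dekster,sv,kil2,kilp}, we remove the error $\epsilon$ with Brouwer's fixed point theorem. The argument in \cite{kilp} requires that all $\binom n2$ distances can be varied independently, which is impossible once three points are collinear. We keep the linear relations among the points fixed and vary only one length for each direction. The Submersion Theorem used in \cite{kilp} is replaced by the convexity of a cone of $p$th powers, an idea found in Ball's paper \cite{ball}.

Section \ref{sec:proof} contains the proofs of the results above. The point of the Euclidean term in the norm of $X_p$ is that it makes every inequality in \eqref{eq:S} strict. In Section \ref{sec:further} we give examples, one of which reduces the five points of Theorem \ref{thm:ko} to the optimal four.

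\begin{rem}
We do not obtain a full answer to Question \ref{quest:main} for even $p$. For $p=4,6,\dots$ the implication (iii)$\Rightarrow$(ii) of Theorem \ref{thm:main} is false (Theorem \ref{thm:even}), so these exponents have to be excluded. The space $X_2$ is a Hilbert space, so for $p=2$ the implication (iii)$\Rightarrow$(i) is Ostrovskii's question on subsets of $\ell_2$. That question remains open in general.
\end{rem}

\section{Classical Results and Notation}\label{sec:def}

\subsection{Banach Space Definitions and Classical Results:}\label{sec:ban}
All vector spaces are real, and all metric spaces have at least two points. A Banach space $X$ \emph{uniformly contains} the spaces $\ell_p^n$ if it has subspaces $Y_n$ whose Banach--Mazur distances to $\ell_p^n$ are bounded in $n$. We use Krivine's theorem in the following form.

\begin{thm}[\cite{krivine}; see also \cite{am}]\label{thm:krivine}
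Let $1\le p<\infty$, and suppose that $X$ uniformly contains the spaces $\ell_p^n$. For all $N\in\N$ and $\eta>0$ there is a linear map $J:\ell_p^N\to X$ such that
\[
\|Jy\|^p\le\|y\|_p^p\le(1+\eta)\|Jy\|^p\qquad\text{for all } y\in\ell_p^N .
\]
\end{thm}

The Maurey--Pisier theorem \cite{mp} states that an infinite-dimensional Banach space $X$ uniformly contains the spaces $\ell_p^n$ both for $p=p_X$ and for $p=q_X$. Here $1\le p_X\le2\le q_X\le\infty$.

Let $1\le p<q\le2$, and let $\xi_1,\xi_2,\dots$ be independent copies of a non-zero symmetric $q$-stable random variable. Recall that $\mathbb E|\xi_1|^p<\infty$ and that the law of $\xi_1$ has support $\R$. For $x\in\ell_q$ the series $\sum_k x(k)\xi_k$ converges almost surely and has the same law as $\|x\|_q\xi_1$.

A Borel subset $A$ of a separable Banach space is \emph{Haar null} if some Borel probability measure vanishes on all translates of $A$. Such a set has empty interior. We refer to \cite{bl} for stable variables and Haar null sets.

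\subsection{Ridge Functions:}
The even integers enter only through the next lemma. The lemma and its proof are standard in the theory of ridge functions; compare \cite{ds}. The special r\^ole of even exponents is familiar from the isometric theory of $L_p$; see, for example, \cite{djp}.

\begin{lem}\label{lem:ridge}
Let $v_1,\dots,v_m$ be non-zero, pairwise non-proportional vectors in a finite-dimensional space $E$, and let $\psi:\R\to\R$ be a locally bounded Borel function. Suppose that $a\in\R^m$ is non-zero and that $\sum_j a_j\psi(f(v_j))=0$ for almost every $f\in E^*$. Then $\psi$ agrees almost everywhere with a polynomial of degree at most $m-2$ (with zero if $m=1$).
\end{lem}

\begin{proof}
Say $a_1\ne0$. For each $j\ge2$ choose $h_j\in E^*$ with $h_j(v_j)=0$ and $h_j(v_1)=1$. Differentiate the identity, in the sense of distributions on $E^*$, once in each of the directions $h_2,\dots,h_m$. The $j$th term is annihilated by the derivative along $h_j$, while the first term becomes $a_1\psi^{(m-1)}(f(v_1))$. Hence $\psi^{(m-1)}=0$ as a distribution on $\R$.
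\end{proof}

We will apply this to $\psi(t)=|t|^p$ and to $\psi(t)=\operatorname{sgn}(t)|t|^{p-1}$. Neither agrees almost everywhere with a polynomial unless $p$ is an even integer, and in that case their degrees are $p$ and $p-1$.

\section{A Theorem about Finite Families of Vectors}\label{sec:vectors}

In this section $1\le p<\infty$ is arbitrary. Condition \eqref{eq:S} makes sense for any family $v_1,\dots,v_m$ in a finite-dimensional vector space $E$, with no norm given. If it holds for all non-zero $a$, we say that the family has Property $S_p$. Since linear functionals extend from subspaces, the property is preserved by injective linear maps.

\begin{thm}\label{thm:vectors}
Suppose that the family $v_1,\dots,v_m\in E$ has Property $S_p$, and that $X$ uniformly contains the spaces $\ell_p^n$. Then there is an injective linear map $T:E\to X$ such that $\|Tv_j\|=1$ for $j=1,\dots,m$.
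\end{thm}

For a linear map $T:E\to\ell_p^N$ put $F(T)=(\|Tv_j\|_p^p)_{j=1}^m$. Let $K\subset\R^m$ be the set of all such vectors, as $N$ and $T$ vary. Writing $T\oplus T'$ for the map $x\mapsto(Tx,T'x)$ into $\ell_p^{N+N'}$, we have
\begin{equation}\label{eq:cone}
F(T\oplus T')=F(T)+F(T'),\qquad F(\lambda^{1/p}T)=\lambda F(T)\quad(\lambda\ge0).
\end{equation}
Thus $K$ is the convex cone generated by the vectors $(|f(v_j)|^p)_{j=1}^m$, $f\in E^*$. Let $\one=(1,\dots,1)$.

\begin{lem}\label{lem:interior}
The family has Property $S_p$ if and only if $\one$ is an interior point of $K$.
\end{lem}

\begin{proof}
The hypothesis in \eqref{eq:S} says that the functional $w\mapsto a\cdot w$ is non-negative on $K$. If $a\ne0$, such a functional is positive at every interior point of $K$. Conversely, if $\one$ is not an interior point, the separation theorem gives $a\ne0$ with $a\cdot\one\le a\cdot w$ for all $w\in K$. As $K$ is a cone, this forces $a\cdot\one\le0\le a\cdot w$ for all $w\in K$, and \eqref{eq:S} fails.
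\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vectors}]
We first construct a continuous right inverse of $F$ on a small cube. By Lemma \ref{lem:interior}, we can choose an injective linear map $T_0:E\to\ell_p^{\dim E}$ so small that $\one-F(T_0)$ is interior to $K$. Then choose $\eta>0$ such that the cube $B=[1,1+\eta]^m$ satisfies $B-F(T_0)\subset K$. For each vertex $b$ of $B$, fix $T_b:E\to\ell_p^{N_b}$ with $F(T_b)=b-F(T_0)$, and put
\[
\lambda_b(w)=\prod_{j=1}^m\Big(1-\frac{|w_j-b_j|}{\eta}\Big)\qquad(w\in B).
\]
These functions are continuous and non-negative, and satisfy $\sum_b\lambda_b(w)=1$ and $\sum_b\lambda_b(w)b=w$. With $N=\dim E+\sum_bN_b$, define
\[
T(w)=T_0\oplus\bigoplus_b\lambda_b(w)^{1/p}\,T_b\ :\ E\to\ell_p^N .
\]
The map $T(w)$ is injective and depends continuously on $w$. By \eqref{eq:cone} we have $F(T(w))=w$.

Now let $J:\ell_p^N\to X$ be given by Theorem \ref{thm:krivine} for these $N$ and $\eta$. For $w\in B$ set
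\[
\phi(w)_j=\frac{w_j}{\|JT(w)v_j\|^p}=\frac{\|T(w)v_j\|_p^p}{\|JT(w)v_j\|^p}\in[1,1+\eta].
\]
The denominators are non-zero because $w_j\ge1$ and $J$ is injective. So $\phi$ maps $B$ continuously into itself, and Brouwer's theorem gives a point $w$ with $\phi(w)=w$. For this $w$ we have $\|JT(w)v_j\|=1$ for all $j$, and we take $T=JT(w)$.
\end{proof}

We record the special case in which no linear relations are imposed. For $c=(c_{ij})_{1\le i<j\le n}$ and $t\in\R^n$ write
\[
Q_c(t)=\sum_{i<j}c_{ij}|t_i-t_j|^p .
\]
Let $M$ be an $n$-point metric space with distances $d_{ij}$. We call $M$ \emph{$p$-strict} if $\sum_{i<j}c_{ij}d_{ij}^p>0$ for every non-zero $c$ such that $Q_c\ge0$ on $\R^n$.

\begin{lem}\label{lem:strict}
If $(M,d)$ is $p$-strict, then it is $p$-universal, and $(M,\rho)$ embeds isometrically into $\ell_p$ for every metric $\rho$ sufficiently close to $d$.
\end{lem}

\begin{proof}
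Substituting $a_{ij}=c_{ij}d_{ij}^p$ shows that the vectors $(e_i-e_j)/d_{ij}\in\R^n$, $i<j$, have Property $S_p$. If $T:\R^n\to X$ is given by Theorem \ref{thm:vectors}, then $\|Te_i-Te_j\|=d_{ij}$, which proves the first assertion. If $\rho$ is close to $d$, then $(\rho_{ij}^p/d_{ij}^p)_{i<j}$ belongs to $K$ by Lemma \ref{lem:interior}, which proves the second.
\end{proof}

\section{The Proof of Theorem \ref{thm:main} and Its Consequences}\label{sec:proof}

We say that a finite-dimensional normed space $E$ is \emph{$p$-full} if there is a Borel measure $\mu$ on $E^*$, possibly infinite, which is positive on every non-empty open set and satisfies
\begin{equation}\label{eq:full}
\|x\|^p=\int_{E^*}|f(x)|^p\,d\mu(f)\qquad\text{for all }x\in E .
\end{equation}
We need three lemmas about such spaces. The first provides examples.

\begin{lem}\label{lem:full}
Let $1\le p<\infty$. All finite-dimensional subspaces of $\ell_2$ and of $X_p$ are $p$-full. If $p<q\le2$, then so are all finite-dimensional subspaces of $\ell_q$.
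\end{lem}

\begin{proof}
For a Euclidean space, a suitable multiple of the standard Gaussian measure satisfies \eqref{eq:full}, by rotation invariance.

Let $E\subset X_p$, and let $e_k^*\in E^*$ denote the restriction of the $k$th coordinate functional. Since $|\cdot|$ is a Euclidean norm on $E$, it is represented as in \eqref{eq:full} by a measure $\gamma$ of full support. The measure $\gamma+\sum_k\delta_{e_k^*}$ then represents the norm of $X_p$.

Finally, let $E\subset\ell_q$. Take $q$-stable variables $\xi_k$ as in Section \ref{sec:ban}, normalized so that $\mathbb E|\xi_1|^p=1$. The series $\sum_k\xi_ke_k^*$ converges almost surely in $E^*$, and its law satisfies \eqref{eq:full}. Choose $N$ such that $e_1^*,\dots,e_N^*$ span $E^*$. The law of $\sum_{k\le N}\xi_ke_k^*$ has full support, and adding the independent remainder of the series preserves this.
\end{proof}

\begin{lem}\label{lem:fullS}
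If $p$ is not an even integer, then every finite subset of a $p$-full space $E$ has Property $S_p$. If $p$ is even, the same holds for subsets with at most $p+1$ directions.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_m$ be the directions of the subset. They are pairwise non-proportional unit vectors. Suppose that $g(f)=\sum_ja_j|f(v_j)|^p$ is non-negative on $E^*$ and that $\sum_ja_j\le0$. By \eqref{eq:full},
\[
\int_{E^*} g\,d\mu=\sum_ja_j\le0 .
\]
Since $g$ is continuous and $\mu$ is positive on non-empty open sets, $g$ vanishes identically. Lemma \ref{lem:ridge} with $\psi(t)=|t|^p$ now gives $a=0$.
\end{proof}

For concave subsets we can say more, by differentiating at the points of equality.

\begin{lem}\label{lem:concave}
Let $M=\{x_1,\dots,x_n\}$ be a concave subset of a $p$-full space $E$. If $p$ is an even integer, assume that $n\le p+1$. Then $M$ is $p$-strict.
\end{lem}

\begin{proof}
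Suppose that $Q_c\ge0$ on $\R^n$ and that $\sum_{i<j}c_{ij}\|x_i-x_j\|^p\le0$. We must show that $c=0$. Integrating as in the previous proof, we find that $Q_c(f(x_1),\dots,f(x_n))=0$ for every $f\in E^*$. So $Q_c$ attains its minimum over $\R^n$ at each of these points.

For almost every $f$ the numbers $f(x_i)$ are distinct. Then $Q_c$ is differentiable at the corresponding point, and its partial derivatives vanish there. Setting $c_{ji}=c_{ij}$ and $\psi(t)=\operatorname{sgn}(t)|t|^{p-1}$, we obtain for each $i$ that
\[
\sum_{j\ne i}c_{ij}\,\psi\big(f(x_i-x_j)\big)=0\qquad\text{for almost every }f\in E^* .
\]
No three points of $M$ are collinear, because $M$ is concave. Hence the $n-1$ vectors $x_i-x_j$, $j\ne i$, are pairwise non-proportional. By Lemma \ref{lem:ridge}, a non-zero $c_{ij}$ would force $p$ to be even with $p-1\le n-3$, which we have excluded.
\end{proof}

We can now prove the results stated in the Introduction.

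\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are immediate. For the other two, note that a linear map which sends the directions of $M$ to unit vectors is isometric on $M$.

(iii)$\Rightarrow$(iv). Let $M\subset X_p$ and let $E$ be its linear span. By Lemmas \ref{lem:full} and \ref{lem:fullS}, the directions $v_1,\dots,v_m$ of $M$ have Property $S_p$. Theorem \ref{thm:vectors} with $X=\ell_p$ gives an injective linear map $T:E\to\ell_p$ with $\|Tv_j\|_p=1$. The set $T(M)$ is isometric to $M$. Its directions are $Tv_1,\dots,Tv_m$, so it has Property $S_p$.

(iv)$\Rightarrow$(i). Apply Theorem \ref{thm:vectors} to the directions of the given subset of $\ell_p$. This step is valid for every $1\le p<\infty$.
\end{proof}

\begin{rem}
By the second part of Lemma \ref{lem:fullS}, all of Theorem \ref{thm:main} holds for even $p$ if $M$ has $n$ points and $\binom n2\le p+1$. Thus, for each $n$, only finitely many exponents are left out.
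\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
(a) If $M\subset\ell_q$ with $p<q\le2$, then $M$ has Property $S_p$ by Lemmas \ref{lem:full} and \ref{lem:fullS}. So $M$ is $p$-universal by Theorem \ref{thm:vectors}.

Conversely, let $M$ be $p$-universal. By Theorem \ref{thm:main} we may regard $M$ as a subset of $\ell_p$ whose directions $v_1,\dots,v_m$ have Property $S_p$. We claim that this same family has Property $S_q$ for all $q>p$ close to $p$. Otherwise there are exponents $q_k\to p$ and unit vectors $a^{(k)}\in\R^m$ such that $\sum_ja_j^{(k)}\le0$ and $\sum_ja_j^{(k)}|f(v_j)|^{q_k}\ge0$ for all $f$. A cluster point of the $a^{(k)}$ then violates \eqref{eq:S}, which proves the claim. For such a $q\le2$, Theorem \ref{thm:vectors} with $X=\ell_q$ embeds $M$ isometrically into $\ell_q$.

(b) The norm $\|x\|_\infty+|x|$ on $\ell_\infty$ is strictly convex and equivalent to the usual one. So an $\infty$-universal space embeds isometrically into a strictly convex space. The same is true of any subset of $\ell_q$, $1<q<\infty$.

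Now let $M$ be a finite subset of a strictly convex space, with directions $v_1,\dots,v_m$. Choose functionals $f_j$ of norm one with $f_j(v_j)=1$. By strict convexity there is $\theta\in(0,1)$ such that
\begin{equation}\label{eq:exposed}
f_j(v_j)=1,\qquad |f_j(v_k)|\le\theta\quad(k\ne j).
\end{equation}
Take $q\in(1,\infty)$ with $2m\theta^q<1$. Suppose that $a\ne0$ and $\sum_ka_k|f(v_k)|^q\ge0$ for all $f$. Putting $f=f_j$ gives $a_j\ge-\theta^q\|a\|_1$, and therefore
\[
\sum_ja_j=\|a\|_1-2\sum_j\max(-a_j,0)\ge(1-2m\theta^q)\|a\|_1>0 .
\]
So the directions have Property $S_q$, and $M$ is $q$-universal by Theorem \ref{thm:vectors}. In particular $M$ embeds isometrically into $\ell_q$. Finally, each $\ell_q^n$ embeds with distortion at most $2$ into some $\ell_\infty^N$ by a linear map. Hence a space uniformly containing the $\ell_\infty^n$ also uniformly contains the $\ell_q^n$, and $M$ is $\infty$-universal.

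(c) If $M$ is $p$-universal, then it embeds isometrically into $X_p$. It is therefore $p$-strict by Lemmas \ref{lem:full} and \ref{lem:concave}, and Lemma \ref{lem:strict} applies.

Conversely, suppose that all metrics close to $d$ embed isometrically into $\ell_p$. Since $M$ is concave, every array $(\rho_{ij})_{i<j}$ close to $(d_{ij})_{i<j}$ is a metric. Let $c\ne0$ satisfy $Q_c\ge0$. Summing over the coordinates of $\ell_p$ gives $\sum c_{ij}\rho_{ij}^p\ge0$ for all these arrays, and so $\sum c_{ij}d_{ij}^p>0$. Thus $M$ is $p$-strict, and hence $p$-universal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dvor}]
For $p<\infty$, combine Lemmas \ref{lem:full} and \ref{lem:fullS} with Theorem \ref{thm:vectors}. For $p=\infty$, use Theorem \ref{thm:explicit}(b). The last assertion follows from the Maurey--Pisier theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
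Let $C$ be the compact set of arrays $c$ of Euclidean norm one with $Q_c\ge0$. Let $G$ be the set of $n$-tuples $x=(x_1,\dots,x_n)$ in $\ell_p$ such that $\sum c_{ij}\|x_i-x_j\|_p^p>0$ for all $c\in C$. By compactness $G$ is open. Taking $c$ with a single non-zero entry shows that a tuple in $G$ consists of distinct points. These form a $p$-strict, and hence $p$-universal, space. It suffices to prove that the closed complement of $G$ is Haar null, as it then has empty interior.

Write $r_k(x)=(x_1(k),\dots,x_n(k))\in\R^n$. We claim that $x\in G$ whenever the rays through the vectors $r_k(x)$, $k\in\N$, have dense union in $\R^n$. Indeed, if $x\notin G$, then for some $c\in C$,
\[
\sum_kQ_c(r_k(x))=\sum_{i<j}c_{ij}\|x_i-x_j\|_p^p\le0 .
\]
So $Q_c$ vanishes on all these rays, and hence everywhere. This is impossible, since $2c_{ij}=Q_c(e_i)+Q_c(e_j)-Q_c(e_i+e_j)$.

Let $(u_s)_{s\ge1}$ be a dense sequence in the unit sphere of $\ell_p^n$. Choose disjoint finite sets $I_s\subset\N$, where $I_s$ has at least $2^s4^{sp}$ elements. Pick $k_s\in I_s$ uniformly and independently at random. Let $W$ be the random $n$-tuple in $\ell_p$ with $r_{k_s}(W)=2^{-s}u_s$ for all $s$, and $r_k(W)=0$ for all other $k$. For any fixed tuple $y$, Markov's inequality gives
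\[
\mathbb P\big(\|r_{k_s}(y)\|_p>4^{-s}\big)\le2^{-s}\sum_{i=1}^n\|y_i\|_p^p .
\]
By the Borel--Cantelli lemma, $2^sr_{k_s}(y+W)-u_s\to0$ almost surely. Every tail of $(u_s)$ is dense in the sphere, so the claim shows that $y+W\in G$ almost surely. Thus the law of $W$ vanishes on every translate of the complement of $G$.
\end{proof}

\section{Further Remarks and Open Problems}\label{sec:further}

We first show that Theorem \ref{thm:main} does not extend to $p=4,6,\dots$. As in \cite{ko}, the obstruction is a modular sequence space.

\begin{thm}\label{thm:even}
Let $p=2k$, where $k\ge2$ is an integer. There are a finite subset $M$ of $X_p$ and a Banach space $Y$ isomorphic to $\ell_p$ such that $M$ does not embed isometrically into $Y$.
\end{thm}

\begin{proof}
The function $y\mapsto\|y\|_p^p+|y|^2$ is continuous, even and strictly convex on $\ell_p$. The set on which it equals $1$ is the unit sphere of an equivalent strictly convex norm, and we let $Y$ be $\ell_p$ with this norm. Put
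\[
M=\{0\}\cup\{e_1+je_2:\ j=0,1,\dots,pk\}\subset X_p ,
\]
and let $P(t)=\|e_1+te_2\|_{X_p}^p=1+t^p+(1/4+t^2/16)^k$.

Suppose that $M$ embeds isometrically into $Y$, with $0$ sent to $0$. Metric midpoints in $Y$ are unique, so the image of $e_1+je_2$ is $u+jw$ for some fixed $u,w\in Y$, where $u\ne0$. The functions $R(t)=\|u+tw\|_p^p$ and $H(t)=|u+tw|^2$ are polynomials of degrees at most $p$ and $2$, and $H\ne0$. Since $(u+jw)/P(j)^{1/p}$ lies on the unit sphere of $Y$,
\[
\frac{R(j)}{P(j)}+\frac{H(j)}{P(j)^{1/k}}=1\qquad(j=0,1,\dots,pk).
\]
So the polynomials $H^kP^{k-1}$ and $(P-R)^k$ agree at $pk+1$ points. Both have degree at most $pk$, and hence they are equal. As $k$ and $k-1$ are coprime, the multiplicity of each complex root of $P$ is divisible by $k$. Therefore $P(t)=(\alpha+\beta t+\gamma t^2)^k$ for some complex $\alpha,\beta,\gamma$.

The constant and leading coefficients of $P$ give $|\alpha|>1$ and $|\gamma|>1$, and the coefficient of $t$ gives $\beta=0$. The coefficient of $t^2$ then gives $\alpha^{k-1}\gamma=4^{-k-1}$, a contradiction.
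\end{proof}

Every three-point metric space embeds isometrically into every normed plane. So the number of points in the following strengthening of Theorem \ref{thm:ko} is the least possible.

\begin{thm}\label{thm:four}
Let $1\le p<\infty$, $p\ne2$. Some four-point subset of $\ell_p$ does not embed isometrically into $X_p$.
\end{thm}

\begin{proof}
We use the classical quadrilateral inequality, valid for $1\le q<\infty$ and real $t_1,\dots,t_4$, with $t_5=t_1$:
\begin{equation}\label{eq:quad}
|t_1-t_3|^q+|t_2-t_4|^q\le\max(1,2^{q-2})\sum_{i=1}^4|t_i-t_{i+1}|^q .
\end{equation}
To check it, put $s_i=t_i-t_{i+1}$. The operator $s\mapsto\frac12(s_1+s_2-s_3-s_4,\,-s_1+s_2+s_3-s_4)$ sends this vector to $(t_1-t_3,t_2-t_4)$. Its norms for the exponents $1,2,\infty$ are $1,1,2$, so \eqref{eq:quad} follows from the Riesz--Thorin theorem.

Let $p<2$. The quadrilateral $0,e_1,e_1+e_2,e_2$ in $\ell_p$ has sides $1$ and diagonals $2^{1/p}$. By \eqref{eq:quad} it embeds isometrically into no $\ell_q$ with $p<q\le2$. Now apply Theorems \ref{thm:explicit}(a) and \ref{thm:main}.

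Let $p>2$. The quadrilateral $e_1,e_2,-e_1,-e_2$ has sides $2^{1/p}$ and diagonals $2$, so it is concave. These distances give equality in \eqref{eq:quad} with $q=p$, so it is not $p$-strict. Now apply Lemmas \ref{lem:full} and \ref{lem:concave}.
\end{proof}

For $p=\infty$, universality can be decided by a finite procedure. For distinct $x,y\in M$, consider the functional $m_{xy}(t)=(t(x)-t(y))/d(x,y)$ on $\R^M$. Start with $L=\R^M$. Whenever one of the restrictions $m_{xy}|_L$ is a convex combination, with positive weights, of restrictions different from it, replace $L$ by the subspace on which all the functionals involved agree. Each step lowers $\dim L$, so the procedure stops. We claim that \emph{$M$ is $\infty$-universal if and only if the final $L$ contains a non-constant function.}

Suppose first that $M$ lies in a strictly convex space, and that $L$ contains the restrictions to $M$ of all linear functionals. A convex relation among the $m_{xy}|_L$ is then also a convex relation among the unit vectors $(x-y)/d(x,y)$, so the vectors involved coincide. Hence these restrictions survive every step. Conversely, suppose that the final $L$ contains a non-constant function. Then the $m_{xy}|_L$ are the vertices $\pm v_1,\dots,\pm v_m$ of a non-zero symmetric polytope in $L^*$, and functionals exposing these vertices can be normalized to satisfy \eqref{eq:exposed}. If $X$ uniformly contains the $\ell_\infty^n$, the proof of Theorem \ref{thm:explicit}(b) gives a linear map $T:L^*\to X$ with $\|Tv_j\|=1$. The images of the point evaluations form an isometric copy of $M$.

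We end with two problems. The first is what remains of Ostrovskii's question after Corollary \ref{cor:dvor}.

\begin{quest}
Let $X$ be an infinite-dimensional Banach space such that $p_X=2$ and $q_X$ is an even integer. Does $X$ contain every finite subset of $\ell_2$ isometrically?
\end{quest}

A positive answer would follow from the weak Knaster conjecture \cite[Conjecture 2]{dk}. This asserts that, for $N$ large in terms of $m$, every continuous real function on the sphere of $\ell_2^N$ is constant on some rotated copy of any given $m$ points. One would apply it to the norm of an $N$-dimensional subspace of $X$ and the directions of the subset.

The second problem asks for a substitute for $X_p$ at the exponents of Theorem \ref{thm:even}.

\begin{quest}
Let $p\ge4$ be an even integer. Is there a Banach space isomorphic to $\ell_p$ all of whose finite subsets are $p$-universal?
\end{quest}

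\end{document}
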